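\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\mG{\mathsf{G}}
\def\mV{\mathsf{V}}
\def\mE{\mathsf{E}}
\def\mv{\mathsf{v}}
\def\mw{\mathsf{w}}
\def\me{\mathsf{e}}
\def\Lfun{\mathscr{L}}

\title[Level sets and finite extinction time]{Level sets and finite extinction time for parabolic $p$-Laplace equations on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua and Mugnolo showed that, on a graph with a $d$-isoperimetric inequality, solutions of the parabolic $p$-Laplace equation with data in $\ell^{d(2-p)/p}$ vanish after a finite time if $1<p<\frac{2d}{d+1}$. We give a short proof that uses no Sobolev inequality: we sum the equation over a superlevel set and apply H\"older's inequality once. The extinction time is explicit, and the method extends to data in the weak $\ell^{d(2-p)/p}$ space. We also shorten the proof of their theorem on time regularity in norm.
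\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The \emph{discrete $p$-Laplacian} is the operator
\begin{equation}\label{eq:Lp}
\Lfun_p f(\mv):=\frac1{\nu(\mv)}\sum_{\mw\sim\mv}\mu_{\mv\mw}\,|f(\mv)-f(\mw)|^{p-2}\big(f(\mv)-f(\mw)\big),\qquad p\in(1,\infty).
\end{equation}
It acts on real functions on the nodes of a countable simple graph $\mG=(\mV,\mE,\nu,\mu)$, with node weights $\nu(\mv)>0$ and edge weights $\mu(\me)=\mu_{\mv\mw}>0$ for $\me=\mv\mw$. The evolution equation
\begin{equation}\tag{HE$_p$}\label{eq:HE}
\dot\varphi(t,\mv)=-\Lfun_p\varphi(t,\mv),\qquad \varphi(0,\cdot)=f_0,
\end{equation}
was solved by nonlinear semigroups in~\cite{Mug13}, with Dirichlet or Neumann conditions at infinity. Hua and Mugnolo~\cite{HuaMug15} then established several qualitative properties of the solutions. Our subject is the central one, which says that isoperimetry forces extinction in finite time.

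Write $\mu(\mv):=\sum_{\mw\sim\mv}\mu_{\mv\mw}$, let $\partial A$ be the set of edges with exactly one endpoint in $A\subset\mV$, and let $\|\cdot\|_q$ be the norm of $\ell^q_\nu(\mV)$. The hypotheses of~\cite{HuaMug15} are uniform local finiteness, nondegeneracy, and the $d$-isoperimetric inequality:
\begin{gather}
C_1:=\inf_{\mv\in\mV}\frac{\nu(\mv)}{\mu(\mv)}>0,\tag{ULF}\label{ULF}\\
\inf_{\mv\in\mV}\nu(\mv)>0,\tag{ND}\label{ND}\\
\nu(A)^{1-1/d}\le C_d\,\mu(\partial A)\qquad\text{for all finite }A\subset\mV.\tag{IS$_d$}\label{IS}
\end{gather}
We now state the results. The word \emph{solution} covers both semigroups, as well as all pointwise solutions in the sense of Definition~\ref{def:sol}.

\begin{itemize}
\item \textbf{Finite extinction time.} On $\R^d$, extinction goes back to~\cite{Bam77,HerVaz81}. The following contains \cite[Thm.~1.4]{HuaMug15}, which is stated for the Dirichlet semigroup, for $d\ge2$ and under \eqref{ND}.

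\begin{theo}\label{thm:ext}
Let $\mG$ satisfy \eqref{ULF} and \eqref{IS} for some $d>1$. Let $1<p<\frac{2d}{d+1}$, so that $m:=\frac{d(2-p)}p>1$. Then every solution of \eqref{eq:HE} with $f_0\in\ell^m_\nu(\mV)$ vanishes identically for
\[
t\ge T_0:=\frac{(mC_d)^p}{(2-p)(m-1)\,C_1^{p-1}}\,\|f_0\|_m^{2-p}.
\]
\end{theo}

The proof in~\cite{HuaMug15} follows~\cite{HerVaz81}. It imports the $\ell^1$-Sobolev inequality from~\cite{Woe00} and upgrades it to an $\ell^p$-Sobolev inequality. It reduces to $f_0\ge0$ by a domination property of the semigroup and tests the equation with a truncated power of $\varphi$. A numerical lemma, standing in for the chain rule, then bounds the result by the $p$-energy of another power, to which the Sobolev inequality applies. A Sobolev inequality also underlies the recent extinction theorems for fast diffusion on graphs~\cite{BHSW26} and for Leibenson's equation on manifolds~\cite[Prop.~5.2]{Sur26}. An extension of \cite[Thm.~1.4]{HuaMug15} to Leibenson's equation on graphs is given in~\cite{SurZha26}.

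Our proof omits all the steps just listed. Its only test functions are indicators of superlevel sets. These produce sums over edge boundaries, to which \eqref{IS} applies as it stands. From~\cite{HerVaz81,HuaMug15} we keep the idea of deriving a differential inequality for the $\ell^m$-norm. Comparing the perimeter of a level set with the flux through it, by H\"older's inequality, is a device of Maz'ya~\cite{Maz69} and Talenti~\cite{Tal79} in the continuum; see~\cite{Vaz05} for its parabolic use. On graphs its nearest relatives are the proofs of Cheeger inequalities~\cite{Dod84,KelMug16}.

\item \textbf{Data of weak type.} Since the argument works one level at a time, it needs less than $f_0\in\ell^m_\nu(\mV)$. In Euclidean space, the role of Marcinkiewicz spaces in extinction is known from the work of V\'azquez~\cite{Vaz06}. We are not aware of an earlier version on graphs.

\begin{theo}\label{thm:weak}
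Let $\mG$, $p$, $m$ be as in Theorem~\ref{thm:ext}, and suppose that $\nu(\{|f_0|>k\})\le (K/k)^m$ for all $k>0$. Then every solution of \eqref{eq:HE} vanishes identically for $t\ge CK^{2-p}$, where $C=C(p,d,C_1,C_d)$.
\end{theo}

On $\Z^d$ this covers $f_0(\mv)=(1+|\mv|)^{-p/(2-p)}$, which is not in $\ell^m$.

\item \textbf{Time regularity.} The other lengthy proof in~\cite{HuaMug15} is that of Theorem~1.3 there, in which Fa\`a di Bruno's formula is estimated term by term. The standard calculus of superposition operators replaces that computation, and it adds a H\"older exponent for noninteger $p$.

\begin{theo}\label{thm:reg}
Assume \eqref{ULF} and \eqref{ND}, and let $p\ge2$, $q\in[1,\infty)$ and $f_0\in\ell^q_\nu(\mV)$. Then \eqref{eq:HE} has exactly one solution in $C^1([0,\infty);\ell^q_\nu(\mV))$. As a map into $\ell^q_\nu(\mV)$, it is of class $C^\infty$ for even $p$, of class $C^{p-1,1}$ for odd $p$, and of class $C^{\lfloor p\rfloor,p-\lfloor p\rfloor}$ for noninteger $p$.
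\end{theo}
\end{itemize}

Section~\ref{sec:2} fixes the notion of solution and contains our only lemma. Theorems~\ref{thm:ext} and~\ref{thm:weak} are proved in Section~\ref{sec:3}, and Theorem~\ref{thm:reg} in Section~\ref{sec:4}. The proof of Theorem~\ref{thm:ext} is complete at the end of Section~\ref{sec:ext}.

\section{General setting and the flux through level sets}\label{sec:2}

In this section $p\in(1,\infty)$, and we assume \eqref{ULF} and \eqref{ND}. In Theorems~\ref{thm:ext} and~\ref{thm:weak} the latter condition is automatic: taking $A=\{\mv\}$ in \eqref{IS} gives $\nu(\mv)\ge(C_1/C_d)^d$. By \eqref{ND}, if $f\in\ell^r_\nu(\mV)$ with $r<\infty$, then $\sup|f|\le(\inf\nu)^{-1/r}\|f\|_r$ and $\{f>k\}$ is finite for every $k>0$. In particular, the sum in \eqref{eq:Lp} converges absolutely.

\begin{defi}\label{def:sol}
A \emph{pointwise solution} is a function $\varphi$ such that each $\varphi(\cdot,\mv)$ is locally absolutely continuous and satisfies \eqref{eq:HE} for a.e.\ $t$, and such that, for some $r\in[1,\infty)$, the norm $\|\varphi(t,\cdot)\|_r$ is bounded on compact time intervals.
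\end{defi}

\begin{rem}\label{rem:semigroup}
We recall what the Dirichlet and Neumann semigroup solutions are; see \cite[\S~3]{Mug13}. For finitely supported $f_0$, the solution belongs to $W^{1,2}(0,T;\ell^2_\nu(\mV))$ for all $T$ and satisfies the equation weakly for a.e.\ $t$. Indicators of nodes are admissible test functions, so it is a pointwise solution. For general $f_0\in\ell^r_\nu(\mV)$, $1\le r<\infty$, the semigroup is extended by continuity. Thus the solution at time $t$ is the $\ell^r_\nu$-limit of the solutions with data $f_0\mathbf 1_{\mV_n}$, where the finite sets $\mV_n$ increase to $\mV$. Since $|f_0\mathbf 1_{\mV_n}|\le|f_0|$, it suffices to prove Theorems~\ref{thm:ext} and~\ref{thm:weak} for pointwise solutions.
\end{rem}

Given a pointwise solution $\varphi$, a time $t$ and a level $k>0$, put
\[
A_k=A_k(t):=\{\mv:\varphi(t,\mv)>k\},\qquad \delta_\me:=|\varphi(t,\mv)-\varphi(t,\mw)|\quad\text{for }\me=\mv\mw.
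\]
The \emph{mass above} the level $k$ and the \emph{flux through} it are
\[
M(k,t):=\sum_{\mv\in\mV}(\varphi(t,\mv)-k)_+\,\nu(\mv),\qquad
J(k,t):=\sum_{\me\in\partial A_k}\mu(\me)\,\delta_\me^{p-1}.
\]

\begin{lemma}\label{lem:flux}
For all $k>0$ and $0\le s\le t$,
\begin{equation}\label{eq:flux}
M(k,t)+\int_s^tJ(k,\tau)\,d\tau=M(k,s).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:HE} by $\nu(\mv)$ and sum over the finite set $A_k(\tau)$. The edges inside this set cancel, and on each boundary edge $\varphi$ is larger at the inner endpoint. Hence
\[
\sum_{\mv\in\mV}\nu(\mv)\frac{d}{d\tau}(\varphi(\tau,\mv)-k)_+=\sum_{\mv\in A_k(\tau)}\nu(\mv)\dot\varphi(\tau,\mv)=-J(k,\tau)\qquad\text{for a.e.\ }\tau.
\]
Now integrate over $[s,t]$. Fubini's theorem applies, because $\nu(A_k(\tau))\le k^{-r}\|\varphi(\tau,\cdot)\|_r^r$ and $|\dot\varphi|\le C_1^{-1}(2\sup|\varphi|)^{p-1}$ are bounded there.
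\end{proof}

\section{Long-time behavior}\label{sec:3}

\subsection{Finite extinction time}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\varphi$ be a pointwise solution. So is $-\varphi$, and therefore we only need to show that
\begin{equation}\label{eq:E}
E(t):=\|\varphi(t,\cdot)_+\|_m^m=m\int_0^\infty k^{m-1}\nu(A_k)\,dk=m(m-1)\int_0^\infty k^{m-2}M(k,t)\,dk
\end{equation}
vanishes for $t\ge T_0$. Integrate \eqref{eq:flux}, with $s=0$, against $m(m-1)k^{m-2}\,dk$. All terms are nonnegative and $E(0)<\infty$, so $E$ is finite, nonincreasing and absolutely continuous, with
\begin{equation}\label{eq:D}
E'(t)=-m(m-1)D(t)\quad\text{a.e.},\qquad D(t):=\int_0^\infty k^{m-2}J(k,t)\,dk.
\end{equation}

Fix $t$ with $E=E(t)>0$. Chebyshev's inequality gives $\nu(A_k)\le Ek^{-m}$. Since $\frac md=\frac2p-1$, it follows from \eqref{IS} that
\begin{equation}\label{eq:iso}
\nu(A_k)\le C_d\,\nu(A_k)^{1/d}\mu(\partial A_k)\le C_d\,E^{1/d}\,k^{1-2/p}\,\mu(\partial A_k).
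\end{equation}
Insert this in \eqref{eq:E}, write $k^{m-2/p}=(k^{m-2}\delta_\me^{p-1})^{1/p}\,(k^m/\delta_\me)^{1-1/p}$, and apply H\"older's inequality in $(k,\me)$:
\[
\frac Em\le C_dE^{1/d}\int_0^\infty\sum_{\me\in\partial A_k}\mu(\me)\,k^{m-2/p}\,dk
\le C_dE^{1/d}D^{1/p}\bigg(\int_0^\infty\sum_{\me\in\partial A_k}\mu(\me)\frac{k^m}{\delta_\me}\,dk\bigg)^{1-1/p}.
\]
An edge $\me=\mv\mw$ with $\varphi(t,\mw)<\varphi(t,\mv)$ lies in $\partial A_k$ only for $\varphi(t,\mw)\le k<\varphi(t,\mv)$, an interval of length $\delta_\me$. It therefore contributes at most $\mu(\me)\varphi(t,\mv)_+^m$ to the last integral. By \eqref{ULF}, that integral is at most $\sum_\mv\mu(\mv)\varphi(t,\mv)_+^m\le E/C_1$. Rearranging, we find
\[
D\ge\frac{C_1^{p-1}}{(mC_d)^{p}}\,E^{1-p/d}.
\]
By \eqref{eq:D} and $mp/d=2-p$, as long as $E>0$ we have
\[
\frac d{dt}E^{p/d}\le-\frac{(2-p)(m-1)\,C_1^{p-1}}{(mC_d)^p}\qquad\text{a.e.}
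\]
Since $E(0)^{p/d}\le\|f_0\|_m^{2-p}$, the nonincreasing function $E$ reaches $0$ no later than $T_0$.
\end{proof}

\begin{rem}
As $p\to1+$, the constant in $T_0$ tends to $\frac d{d-1}C_d$. So we also recover the observation of~\cite{HuaMug15} that the bound on the extinction time stays finite in this limit.
\end{rem}

\subsection{Data of weak type}

Data as in Theorem~\ref{thm:weak} are bounded by \eqref{ND}, and hence lie in $\ell^r_\nu(\mV)$ for every $r>m$. Thus Remark~\ref{rem:semigroup} applies to them. We repeat the preceding estimate, replacing the weight $k^{m-1}$ by the indicator of $(h,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The constants $C$ below depend only on $p,d,C_1,C_d$. Again it suffices to treat the positive part of a pointwise solution. By Lemma~\ref{lem:flux},
\[
N(t):=\sup_{h>0}h^{m-1}M(h,t)
\]
is nonincreasing. Since $M(h,t)=\int_h^\infty\nu(A_k)\,dk$, we have $N(0)\le K^m/(m-1)$. Fix $s\ge0$ with $N:=N(s)>0$. For $t\ge s$ and $k>0$,
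\begin{equation}\label{eq:tail}
k\,\nu(A_k)\le\sum_{\mv\in A_k}\varphi(t,\mv)\nu(\mv)\le2M(k/2,t)\le2^mNk^{1-m}.
\end{equation}
So \eqref{eq:iso} holds with $2^mN$ in place of $E$. Integrate it over $k>h$ and use H\"older's inequality with $k^{1-2/p}=(\delta_\me^{p-1}/k)^{1/p}(k/\delta_\me)^{1-1/p}$:
\[
M(h,t)^p\le CN^{p/d}\bigg(\int_h^\infty J(k,t)\,\frac{dk}k\bigg)\bigg(\int_h^\infty\sum_{\me\in\partial A_k}\mu(\me)\frac k{\delta_\me}\,dk\bigg)^{p-1}.
\]
Estimating edge by edge as before, the last integral is at most $C_1^{-1}\sum_{\mv\in A_h}\varphi(t,\mv)\nu(\mv)$, which is at most $CNh^{1-m}$ by \eqref{eq:tail}. Now integrate over $t\in[s,s+\theta]$. By Lemma~\ref{lem:flux}, $M(h,\cdot)$ is nonincreasing and $\int_s^{s+\theta}J(k,t)\,dt\le Nk^{1-m}$. Therefore
\[
\theta\,M(h,s+\theta)^p\le CN^{p/d}\big(Nh^{1-m}\big)^p\qquad\text{for all }h>0.
\]
The choice $\theta=2^pCN(s)^{p/d}$ gives $N(s+\theta)\le N(s)/2$. Iterating from $s=0$, we see that $N(t)=0$ for $t\ge2^pC\sum_{j\ge0}(2^{-j}N(0))^{p/d}$. This time is at most a constant multiple of $K^{mp/d}=K^{2-p}$.
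\end{proof}

\section{Higher order time regularity}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $X:=\ell^q_\nu(\mV)$. Let $Y$ be the Banach space of bounded functions in $\ell^q_\mu(\mE)$, with $\|y\|_Y:=\|y\|_{\ell^q_\mu}+\sup|y|$. Then
\begin{equation}\label{eq:alg}
\|yz\|_Y\le\sup|y|\cdot\|z\|_Y\qquad\text{for bounded $y$ and }z\in Y.
\end{equation}
Orient the edges, let $\mathcal I$ be the signed incidence matrix, and put $g(a):=|a|^{p-2}a$. We can factor
\[
\Lfun_p=B\circ\Gamma\circ\mathcal I^T,\qquad \Gamma(y):=g\circ y,\qquad By:=\nu^{-1}\mathcal I(\mu y).
\]
The linear maps $\mathcal I^T:X\to Y$ and $B:Y\to X$ are bounded. Indeed, \eqref{ND} controls $\sup|\mathcal I^Tf|$, while \eqref{ULF} and Jensen's inequality give
\[
\|\mathcal I^Tf\|_{\ell^q_\mu}^q\le2^{q-1}C_1^{-1}\|f\|_q^q,\qquad \|By\|_q^q\le2C_1^{1-q}\|y\|_{\ell^q_\mu}^q.
\]

If $p$ is even, then $\Gamma(y)=y^{p-1}$ is a continuous polynomial on $Y$. Otherwise write $p-1=n+\alpha$, with an integer $n\ge1$ and $0<\alpha\le1$. Then $g\in C^n(\R)$ and $g^{(n)}$ is $\alpha$-H\"older. For $0\le j<n$ we have $g^{(j)}(a+b)-g^{(j)}(a)-g^{(j+1)}(a)b=o(|b|)$ as $b\to0$, uniformly for bounded $a$. Together with \eqref{eq:alg}, this shows that $\Gamma$ is of class $C^{n,\alpha}$ on $Y$, with Fr\'echet derivatives
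\[
\Gamma^{(j)}(y)[z_1,\dots,z_j]=(g^{(j)}\circ y)\,z_1\cdots z_j,\qquad 1\le j\le n.
\]
Thus $\Lfun_p$ is a vector field on $X$ of class $C^\infty$ or $C^{n,\alpha}$, respectively. It and its derivatives are bounded on bounded sets.

The Picard--Lindel\"of theorem gives a unique maximal $C^1$ solution $\varphi$. By Lemma~\ref{lem:flux}, applied to $\pm\varphi$ on the interval of existence, $\|\varphi(t,\cdot)\|_q$ is nonincreasing: integrate \eqref{eq:flux} against $k^{q-2}\,dk$ if $q>1$, and let $k\downarrow0$ if $q=1$. Hence $\varphi$ is global. By $\dot\varphi=-\Lfun_p\varphi$ and the chain rule, it is of class $C^\infty$ or $C^{n+1,\alpha}$, respectively. These are the asserted classes.
\end{proof}

\end{document}
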